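\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\frob}[1]{\norm{#1}_{\textup{F}}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\inner}[1]{\langle#1\rangle}
\newcommand{\di}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\sg}{\widehat{\nabla}}
\newcommand{\GammaN}{\Gamma_{\textup{N}}}
\newcommand{\GammaD}{\Gamma_{\textup{D}}}
\newcommand{\Dp}{D_{\textup{F}}^{+}}
\newcommand{\Dm}{D_{\textup{F}}^{-}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
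\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof for general elastic inclusions]{A short proof of the monotonicity method\\ for general elastic inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Inclusion detection in linear elasticity asks where the Lam\'e parameters of a body differ from known background values, given boundary loads and the displacements they cause. Eberle-Blick, Garde, and Hyv\"onen showed that two operator inequalities decide whether a test set contains all inclusions, even when stiffer parts, softer parts, rigid parts, and cavities occur together.

We give a short proof of their theorem from the principle of minimum potential energy and one orthogonality argument. A single estimate covers all four kinds of inclusions. No truncation of the extreme parameters or simultaneous localization of potentials is needed.
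\end{abstract}

\keywords{Linear elasticity, inclusion detection, monotonicity method, cavities, rigid inclusions}
\subjclass[2020]{35R30, 35R05, 74B05}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the recovery of inclusions in a linearly elastic body from its Neumann-to-Dirichlet (ND) map, which sends a boundary load to the resulting boundary displacement. The \emph{monotonicity method} \cite{TR02,HU13} does this by comparing the measured map with the ND maps of test configurations. Its \emph{inner approach}, which tests whether a set lies inside the inclusions, was developed for elasticity in \cite{EH21}. Its \emph{outer approach} tests whether a set $C$ contains the union $D$ of the inclusions. Eberle-Blick, Garde, and Hyv\"onen \cite[Theorem~4.5]{EGH25} proved that the outer approach is exact when $D$ consists of positive and negative perturbations of finite contrast together with \emph{extreme} parts, in which the Lam\'e parameters are zero or infinite.

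Their proof follows the scheme introduced for electrical impedance tomography in \cite{CDGH20}. It uses a convergence theorem for truncated parameters, three pairs of monotonicity inequalities, range identities for virtual measurement operators, the localized potentials of \cite{EHMR21}, and two lemmas that carry the localization over to other parameters. Four cases are then treated, each through its own chain of intermediate ND maps. The later work \cite{GJZ25} on anisotropic conductivities also follows \cite{CDGH20}, and its introduction notes the absence of a short proof of the difficult direction. The result on extreme test operators in \cite{GJZ26} is obtained by reduction to \cite{GJZ25}, and the recent elasticity results in \cite{GHP26} concern finite contrast.

We prove the theorem of \cite{EGH25}, stated here as Theorem~\ref{thm:main}, without these tools. If $D\not\subseteq C$, there is a subdomain $U$ that borders the outer boundary, avoids $C$, and meets only one kind of inclusion. As the reference body we take $U$ alone, made of the background material and with a traction-free inner boundary. Unique continuation provides loads for which the displacement of this body is arbitrarily close to a field $z$ that vanishes outside $U$ and changes the volume of a ball in $U\cap D$ by a fixed amount (Lemma~\ref{lemma:density}). The energy principle then bounds one ND map from below, by inserting $z$, and the other from above, by discarding the energy outside $U$ (Proposition~\ref{prop:compare}). Neither bound involves the material outside $U$. Hence the effects of $C$ and of the remaining inclusions, which account for most of the work in \cite{EGH25}, never have to be estimated.

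Several ingredients have precedents. The energy principle is classical, and energy comparisons give the easy direction of the monotonicity method for cracks in \cite{GV24}. Lemma~\ref{lemma:density} is a variant of the duality between unique continuation and Runge approximation due to Lax and Malgrange \cite{Lax56,Mal56}. The same duality underlies localized potentials \cite{Geb08,HPS19}, including the elastic ones with non-zero divergence in \cite{EP23}. Two-sided bounds from an equilibrated field and a kinematically admissible field are in the spirit of \cite{PS47}, and Proposition~\ref{prop:compare} is related to the local uniqueness results in \cite{HU17,HPS19}. Approaching $D$ through a set that avoids $C$ is the usual first step \cite{HU13,CDGH20,EGH25}. The contribution here is to choose the reference body and the approximating fields so that the parameters outside $U$ drop out.

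Section~\ref{sec:forward} sets up the forward problem and Section~\ref{sec:main} states the theorem. The set $U$ is constructed in Section~\ref{sec:geometry}, the two analytic steps are in Section~\ref{sec:local}, and Section~\ref{sec:proof} combines them.

\subsection{Remarks on notation}

All function spaces are real. We write $\sg v=\frac12(\nabla v+(\nabla v)^{\textup{T}})$ for the strain and $\frob{\,\cdot\,}$ for the Frobenius norm, so that $\abs{\nabla\cdot v}^2\leq d\frob{\sg v}^2$ in dimension $d$. The bracket $\inner{\,\cdot\,,\,\cdot\,}$ without a subscript is the inner product of $L^2(\GammaN)^d$, with traces taken implicitly. For self-adjoint operators on this space, $S\geq T$ means that $\inner{Sg,g}\geq\inner{Tg,g}$ for every $g$.

Infima of coefficients are essential infima, and $0\cdot\infty=0$. A \emph{domain} is a non-empty connected open set. Numbered statements of \cite{EGH25} refer to the version of July 2025.

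\section{Forward problem and energy principle} \label{sec:forward}

Let $\Omega\subset\R^d$, $d\geq2$, be a bounded Lipschitz domain whose complement is connected. Its boundary is then connected as well \cite{CKL11}. Let $\GammaD$ and $\GammaN$ be disjoint, non-empty, relatively open subsets of $\partial\Omega$ whose closures cover $\partial\Omega$. The body is clamped on $\GammaD$ and loaded on $\GammaN$.

For a Lipschitz domain $U\subseteq\Omega$ such that $\Omega\setminus U$ is compact, put
\begin{equation*}
	\HH(U)=\{\,v\in H^1(U)^d : v|_{\GammaD}=0\,\}.
\end{equation*}
We use three textbook facts about this space. The trace map $\HH(U)\to L^2(\GammaN)^d$ is bounded, every element of $\HH(U)$ extends to an element of $\HH(\Omega)$, and Korn's inequality
\begin{equation} \label{eq:korn}
	\norm{v}_{H^1(U)^d}\leq K\norm{\sg v}_{L^2(U)^{d\times d}},\qquad v\in\HH(U),
\end{equation}
holds with $K$ independent of $v$; see \cite[Chapter~I, Section~2]{OSY92}.

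\begin{definition} \label{def:admissible}
	A pair of measurable functions $\lambda,\mu\colon\Omega\to[0,\infty]$ is \emph{admissible} if there are disjoint, possibly empty, sets $C_0,C_\infty\Subset\Omega$ such that:
	\begin{itemize}
		\item each of them is the closure of an open set with Lipschitz boundary, and $\Omega\setminus C_0$ is connected;
		\item $\lambda=\mu=0$ in $C_0$ and $\lambda=\mu=\infty$ in $C_\infty$;
		\item in the rest of $\Omega$, both functions are bounded away from $0$ and $\infty$.
	\end{itemize}
\end{definition}

The set $C_0$ consists of cavities, called perfectly elastic inclusions in \cite{EGH25}, and $C_\infty$ consists of rigid, or infinitely stiff, inclusions. For an admissible pair, let
\begin{align*}
	\HH_{C_0}^{C_\infty}&=\{\,v\in\HH(\Omega\setminus C_0) : \sg v=0\text{ a.e.\ in }C_\infty\,\},\\
	a(w,v)&=\int_{\Omega\setminus(C_0\cup C_\infty)}\lambda(\nabla\cdot w)(\nabla\cdot v)+2\mu\,\sg w:\sg v\,\di x.
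\end{align*}
By \eqref{eq:korn}, the form $a$ is coercive on $\HH_{C_0}^{C_\infty}$. Each load $g\in L^2(\GammaN)^d$ therefore determines a unique displacement $u\in\HH_{C_0}^{C_\infty}$ with
\begin{equation} \label{eq:weak}
	a(u,v)=\inner{g,v}\quad\text{for all }v\in\HH_{C_0}^{C_\infty}.
\end{equation}
The ND map is the self-adjoint operator $\Lambda(\lambda,\mu)\colon g\mapsto u|_{\GammaN}$. This is the model of \cite[Section~2.1]{EGH25}.

\subsection{Energy principle}

To treat all admissible pairs on the same space, define
\begin{equation*}
	\EE_{\lambda,\mu}(v)=\int_\Omega\lambda\abs{\nabla\cdot v}^2+2\mu\frob{\sg v}^2\,\di x\in[0,\infty],\qquad v\in\HH(\Omega).
\end{equation*}

\begin{lemma} \label{lemma:energy}
	For every admissible pair and every $g\in L^2(\GammaN)^d$,
	\begin{equation} \label{eq:energy}
		\inner{\Lambda(\lambda,\mu)g,g}=\sup_{v\in\HH(\Omega)}\bigl(2\inner{g,v}-\EE_{\lambda,\mu}(v)\bigr).
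	\end{equation}
\end{lemma}
\begin{proof}
	Only fields of finite energy matter, and these are the fields with $\sg v=0$ a.e.\ in $C_\infty$. By the extension property, their restrictions to $\Omega\setminus C_0$ make up all of $\HH_{C_0}^{C_\infty}$. For such a field, \eqref{eq:weak} gives
	\begin{equation*}
		2\inner{g,v}-\EE_{\lambda,\mu}(v)=a(u,u)-a(u-v,u-v).
	\end{equation*}
	The supremum is thus $a(u,u)=\inner{g,u}$.
\end{proof}

\section{Reconstruction of general inclusions} \label{sec:main}

Fix background parameters $\lambda_0,\mu_0\in L^\infty(\Omega)$ with positive infima. The difficult direction of the theorem requires the following property.

\begin{definition} \label{def:ucp}
	The background satisfies the \emph{unique continuation principle} (UCP) if the following holds for each connected, relatively open $G\subseteq\overline\Omega$ that meets $\GammaN$. A weak solution $w\in H^1(G\cap\Omega)^d$ of
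	\begin{equation} \label{eq:lame}
		\nabla\cdot\bigl(\lambda_0(\nabla\cdot w)I+2\mu_0\sg w\bigr)=0\quad\text{in }G\cap\Omega
	\end{equation}
	is identically zero if it vanishes on a non-empty open subset, or if its displacement and traction both vanish on $\partial G\cap\GammaN$.
\end{definition}

\begin{remark}
	This is the hypothesis as it is used in \cite{EGH25}. Definition~4.1 there attaches the unqualified name to the case $G=\overline\Omega$, but the proof of the theorem applies the principle in proper subsets, through \cite[Lemma~10.1]{EGH25}. We have made this explicit, and make no claim for backgrounds that have unique continuation only for solutions on all of $\Omega$. We need only the statement about Cauchy data, and only for $G\supset\partial\Omega$. Sufficient conditions for the UCP are given in \cite[Remark~4.2]{EGH25}.
\end{remark}

Let $\mathcal{A}$ be the family of sets $C\Subset\Omega$ such that $C$ is the closure of an open set, $\partial C$ is Lipschitz, and $\Omega\setminus C$ is connected.

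\begin{definition} \label{def:inclusions}
	Let $D$ be the disjoint union of $D_0,D_\infty\in\mathcal{A}$ and measurable sets $\Dp,\Dm\Subset\Omega$, any of which may be empty. A pair $(\lambda,\mu)$ has \emph{inclusions} in $D$ if it is admissible with $C_0=D_0$ and $C_\infty=D_\infty$, equals $(\lambda_0,\mu_0)$ in $\Omega\setminus D$, and satisfies
	\begin{equation*}
		\lambda\geq\lambda_0,\ \ \mu\geq\mu_0\ \text{ in }\Dp,\qquad\quad \lambda\leq\lambda_0,\ \ \mu\leq\mu_0\ \text{ in }\Dm.
	\end{equation*}
\end{definition}

The next condition, which is \cite[Assumption~4.4]{EGH25}, makes the inclusions visible near $\partial D$.

\begin{assumption} \label{assump}
	Each open set $W$ that meets $\partial D$ contains a connected, relatively open subset $V$ of $D$ that meets $\partial D$ and lies in a single set $\widetilde D\in\{\Dp,\Dm,D_0,D_\infty\}$. If $\widetilde D$ is $\Dp$ or $\Dm$, then in addition $\inf_B\abs{\mu-\mu_0}>0$ for some open ball $B\subset V$.
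\end{assumption}

Such a ball also exists when $\widetilde D$ is $D_0$ or $D_\infty$ and $D\in\mathcal{A}$. Indeed, $V$ has interior points because $D$ is the closure of an open set, and any ball in $V$ will do.

For $C\in\mathcal{A}$, the test operators $\Lambda_C^\emptyset$ and $\Lambda_\emptyset^C$ are the ND maps obtained by changing both background parameters in $C$ to $0$ and to $\infty$, respectively.

\begin{theorem}[Theorem~4.5 in \cite{EGH25}] \label{thm:main}
	Let $C,D\in\mathcal{A}$, and suppose that $(\lambda,\mu)$ has inclusions in $D$ for which Assumption~\ref{assump} holds. If $D\subseteq C$, then
	\begin{equation} \label{eq:test}
		\Lambda_C^\emptyset\geq\Lambda(\lambda,\mu)\geq\Lambda_\emptyset^C.
	\end{equation}
	Conversely, if the background satisfies the UCP and \eqref{eq:test} holds, then $D\subseteq C$.
\end{theorem}
\begin{proof}
	See Section~\ref{sec:proof}.
\end{proof}

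Under the UCP, one thus recovers $D$ as the intersection of all $C\in\mathcal{A}$ that pass the test \eqref{eq:test}.

\section{Reaching the inclusions from the boundary} \label{sec:geometry}

This section is purely geometric. It proves a version of the assertion with which the difficult direction begins in \cite[Section~11]{EGH25}.

If $F\subset\Omega$ is compact, then one component of $\Omega\setminus F$, the \emph{outer component}, has compact complement in $\Omega$. To see this, cover $\partial\Omega$ by Lipschitz chart neighborhoods $N$ that avoid $F$ and have $N\cap\Omega$ connected. Since $\partial\Omega$ is connected, all the sets $N\cap\Omega$ lie in the same component. (Any other component is also a component of $\R^d\setminus F$. So $\Omega\setminus F$ is connected whenever $\R^d\setminus F$ is, and our $\mathcal{A}$ covers both readings of ``connected complement''.)

\begin{lemma} \label{lemma:geometry}
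	In the setting of Theorem~\ref{thm:main}, suppose that $D\not\subseteq C$. Then there are a Lipschitz domain $U\subseteq\Omega\setminus C$ with $\Omega\setminus U$ compact, an open ball $B\Subset U$, and $\widetilde D\in\{\Dp,\Dm,D_0,D_\infty\}$ such that
	\begin{equation*}
		U\cap D\subseteq\widetilde D\qquad\text{and}\qquad\inf_B\abs{\mu-\mu_0}>0.
	\end{equation*}
\end{lemma}
\begin{proof}
	The outer component $O$ of $\Omega\setminus(C\cup D)$ is a non-empty, proper, open subset of the connected set $\Omega\setminus C$. It therefore has a boundary point $x\in\Omega\setminus C$. As $O$ is relatively closed in $\Omega\setminus(C\cup D)$, we have $x\in\partial D$. Since $\partial D$ is Lipschitz, $x$ has an open neighborhood $W\subseteq\Omega\setminus C$ with $W\setminus D$ connected. The set $W\setminus D$ meets $O$, so $W\setminus D\subseteq O$.

	Take $V$, $\widetilde D$, and $B$ from Assumption~\ref{assump} and the comment after it, and shrink $B$ so that $\overline B\subset V$. Write $V=W'\cap D$ with $W'\subseteq W$ open. Then $O\cup V=O\cup W'$ is open. It is also connected, because $V$ is connected and meets $W\cap\partial D\subseteq\overline O$. Thus $O\cup V$ has every property required of $U$, except perhaps a Lipschitz boundary.

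	To smooth it, join $B$ to $\partial\Omega$ by a path $\gamma$ that lies in $O\cup V$ apart from its endpoint. Choose $\eta\in C_{\textup{c}}^\infty(\Omega)$ equal to $1$ on the compact set $\Omega\setminus(O\cup V)$ and to $0$ on $\overline B\cup\gamma$. By Sard's theorem, $\eta$ has a regular value $t\in(0,1)$. Let $U$ be the outer component of $\Omega\setminus\{\eta\geq t\}$. Then $U\subseteq O\cup V$, and the path shows that $\overline B\subset U$. Near $\partial\Omega$ the set $U$ coincides with $\Omega$, and near any other boundary point it is one side of the smooth hypersurface $\{\eta=t\}$.
\end{proof}

\section{Localization and comparison} \label{sec:local}

Throughout this section, the background satisfies the UCP, $U\subseteq\Omega$ is a Lipschitz domain with $\Omega\setminus U$ compact, and $B\Subset U$ is an open ball. By \eqref{eq:korn}, $\HH(U)$ is a Hilbert space with the inner product
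\begin{equation*}
	\inner{w,v}_U=\int_U\lambda_0(\nabla\cdot w)(\nabla\cdot v)+2\mu_0\sg w:\sg v\,\di x
\end{equation*}
and the norm $\norm{\,\cdot\,}_U$. We need three objects in this space.
\begin{itemize}
	\setlength\itemsep{.3em}
	\item For $g\in L^2(\GammaN)^d$, the displacement $u_g\in\HH(U)$ of the reference body $U$ is defined by
	\begin{equation} \label{eq:ug}
		\inner{u_g,v}_U=\inner{g,v}\quad\text{for all }v\in\HH(U).
	\end{equation}
	\item The subspace $\ZZ$ consists of the fields in $\HH(\Omega)$ that vanish in a neighborhood of $\Omega\setminus U$. We identify them with their restrictions to $U$.
	\item The change of volume of $B$ is measured by the functional
	\begin{equation*}
		\ell(v)=\kappa\int_B\nabla\cdot v\,\di x,
	\end{equation*}
	where $\kappa>0$ is fixed so small that $\abs{\ell(v)}\leq\norm{v}_U$ for all $v\in\HH(U)$.
\end{itemize}

\begin{lemma} \label{lemma:density}
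	There are sequences $(g_i)$ in $L^2(\GammaN)^d$ and $(z_i)$ in $\ZZ$ such that
	\begin{equation*}
		\ell(z_i)=1\qquad\text{and}\qquad\lim_{i\to\infty}\norm{u_{g_i}-z_i}_U=0.
	\end{equation*}
\end{lemma}
\begin{proof}
	Let $\ZZ_0=\ZZ\cap\ker\ell$. We claim that the subspace $\{\,u_g-v : g\in L^2(\GammaN)^d,\ v\in\ZZ_0\,\}$ is dense in $\HH(U)$. Let $w\in\HH(U)$ be orthogonal to it.

	Orthogonality to all $u_g$ gives $w|_{\GammaN}=0$ by \eqref{eq:ug}. The set $G=(U\setminus\overline B)\cup\partial\Omega$ is relatively open in $\overline\Omega$, and it is connected since $d\geq2$ and $B\Subset U$ is a ball. Every $v\in\HH(\Omega)$ with support in $G$ belongs to $\ZZ_0$, so $\inner{w,v}_U=0$ for all such $v$. This says that $w$ is a weak solution of \eqref{eq:lame} with zero traction on $\GammaN$. By the UCP, $w=0$ in $U\setminus\overline B$. Hence $w$ has compact support in $U$, and
	\begin{equation*}
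		\int_B\nabla\cdot w\,\di x=\int_U\nabla\cdot w\,\di x=0.
	\end{equation*}
	So $w$ belongs to $\ZZ_0$ and is orthogonal to itself. This proves the claim.

	Now take $\psi\in C_{\textup{c}}^\infty(U)^d$ with $\ell(\psi)=1$, for instance one that equals a suitable multiple of $x$ on $B$. By the claim, $u_{g_i}-v_i\to\psi$ for some loads $g_i$ and some $v_i\in\ZZ_0$. Set $z_i=\psi+v_i$.
\end{proof}

In the next result, no relation between the two pairs is assumed outside $U$.

\begin{proposition} \label{prop:compare}
	Let $(\lambda_1,\mu_1)$ and $(\lambda_2,\mu_2)$ be admissible pairs with
	\begin{equation*}
		\lambda_1\leq\lambda_0\leq\lambda_2\quad\text{and}\quad\mu_1\leq\mu_0\leq\mu_2\quad\text{in }U.
	\end{equation*}
	If one of $\lambda_0-\lambda_1$, $\mu_0-\mu_1$, $\lambda_2-\lambda_0$, $\mu_2-\mu_0$ has positive infimum on $B$, then $\Lambda(\lambda_2,\mu_2)\not\geq\Lambda(\lambda_1,\mu_1)$.
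\end{proposition}
\begin{proof}
	Write $\Lambda_j=\Lambda(\lambda_j,\mu_j)$ and $\EE_j=\EE_{\lambda_j,\mu_j}$. The Cauchy--Schwarz inequality gives
	\begin{equation*}
		\ell(v)^2\leq\kappa^2\abs{B}\int_B\abs{\nabla\cdot v}^2\,\di x\leq d\kappa^2\abs{B}\int_B\frob{\sg v}^2\,\di x.
	\end{equation*}
	The hypotheses therefore provide constants $c_1,c_2\in[0,1]$, not both zero, such that
	\begin{alignat}{2}
		\EE_1(z)&\leq\norm{z}_U^2-c_1\ell(z)^2&\qquad&\text{for all }z\in\ZZ, \label{eq:soft}\\
		\EE_2(v)&\geq\norm{v}_U^2+c_2\ell(v)^2&&\text{for all }v\in\HH(\Omega). \label{eq:stiff}
	\end{alignat}
	Here we used that the energy in $\Omega\setminus U$ is zero in \eqref{eq:soft} and non-negative in \eqref{eq:stiff}.

	Fix a load $g$. By \eqref{eq:ug}, every $v\in\HH(\Omega)$ satisfies
	\begin{equation} \label{eq:square}
		2\inner{g,v}-\norm{v}_U^2=\norm{u_g}_U^2-\norm{u_g-v}_U^2.
	\end{equation}
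	Inserting $z\in\ZZ$ in \eqref{eq:energy}, and using \eqref{eq:soft} and \eqref{eq:square}, gives the lower bound
	\begin{equation} \label{eq:lower}
		\inner{\Lambda_1g,g}\geq\norm{u_g}_U^2-\norm{u_g-z}_U^2+c_1\ell(z)^2.
	\end{equation}
	Likewise, \eqref{eq:energy}, \eqref{eq:stiff}, and \eqref{eq:square} give the upper bound
	\begin{equation} \label{eq:upper}
		\inner{\Lambda_2g,g}\leq\norm{u_g}_U^2-\inf_{v\in\HH(\Omega)}\bigl(\norm{u_g-v}_U^2+c_2\ell(v)^2\bigr)\leq\norm{u_g}_U^2-\frac{c_2}{2}\ell(u_g)^2,
	\end{equation}
	since the expression under the infimum is at least $c_2\bigl(\ell(u_g-v)^2+\ell(v)^2\bigr)\geq\frac{c_2}{2}\ell(u_g)^2$. Subtracting \eqref{eq:upper} from \eqref{eq:lower}, we obtain
	\begin{equation*}
		\inner{(\Lambda_1-\Lambda_2)g,g}\geq c_1\ell(z)^2+\frac{c_2}{2}\ell(u_g)^2-\norm{u_g-z}_U^2.
	\end{equation*}
	Along the sequences of Lemma~\ref{lemma:density} we have $\ell(z_i)=1$ and $\ell(u_{g_i})\to1$, so the right-hand side tends to $c_1+c_2/2>0$. Thus $\inner{\Lambda_2g_i,g_i}<\inner{\Lambda_1g_i,g_i}$ for large $i$.
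\end{proof}

\section{Proof of Theorem~\ref{thm:main}} \label{sec:proof}

\subsection*{Proof that $D\subseteq C$ implies (\ref{eq:test})}

The three pairs of parameters in \eqref{eq:test} agree outside $C$, and inside $C$ we have $0\leq\lambda,\mu\leq\infty$. For each $v\in\HH(\Omega)$, the three energies are therefore non-decreasing from left to right. By Lemma~\ref{lemma:energy}, the ND maps are ordered the opposite way, which is \eqref{eq:test}.

\subsection*{Proof that (\ref{eq:test}) implies $D\subseteq C$}

Suppose that $D\not\subseteq C$, and take $U$, $B$, and $\widetilde D$ from Lemma~\ref{lemma:geometry}. Since $U\cap C=\emptyset$, the parameters of both test operators equal $(\lambda_0,\mu_0)$ in $U$.

If $\widetilde D$ is $\Dp$ or $D_\infty$, then $\lambda\geq\lambda_0$ and $\mu\geq\mu_0$ in $U$, and $\inf_B(\mu-\mu_0)>0$. Apply Proposition~\ref{prop:compare} with the parameters of $\Lambda_\emptyset^C$ as the first pair and $(\lambda,\mu)$ as the second. This gives $\Lambda(\lambda,\mu)\not\geq\Lambda_\emptyset^C$.

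If $\widetilde D$ is $\Dm$ or $D_0$, then $\lambda\leq\lambda_0$ and $\mu\leq\mu_0$ in $U$, and $\inf_B(\mu_0-\mu)>0$. Apply Proposition~\ref{prop:compare} with $(\lambda,\mu)$ as the first pair and the parameters of $\Lambda_C^\emptyset$ as the second. This gives $\Lambda_C^\emptyset\not\geq\Lambda(\lambda,\mu)$.

In either case \eqref{eq:test} fails. \qed

\begin{remark}
	The proof gives somewhat more than Theorem~\ref{thm:main}.
	\begin{itemize}
		\setlength\itemsep{.3em}
		\item Proposition~\ref{prop:compare} accepts a contrast in either parameter. So in Assumption~\ref{assump} it is enough that one of $\abs{\lambda-\lambda_0}$ and $\abs{\mu-\mu_0}$ has positive infimum on $B$.
		\item Admissibility of $(\lambda,\mu)$ was used only to obtain \eqref{eq:energy}. Let $\lambda,\mu\colon\Omega\to[0,\infty]$ be any measurable functions that equal the background outside $D\in\mathcal{A}$, and take \eqref{eq:energy} as the definition of $\inner{\Lambda(\lambda,\mu)g,g}$. This number is finite, being at most $\inner{\Lambda_D^\emptyset g,g}$. The theorem and its proof remain valid if the sets $V$ in Assumption~\ref{assump} can be chosen so that $\lambda-\lambda_0$ and $\mu-\mu_0$ are both non-negative or both non-positive in $V$, with one of them bounded away from zero on a ball in $V$. For conductivities, singular and degenerate inclusions of Muckenhoupt type were treated in \cite{GH22}.
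	\end{itemize}
\end{remark}

\end{document}
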